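\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \emph{#2}\par\smallskip}

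\title[A short proof of naturality]{A short proof of the naturality \\ of polyfold invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A moduli space may be modeled by two polyfolds, one included in the other.
Schmaltz proved that the two models have the same invariants if there is an ``intermediary subbundle.''
We give a short proof.
We restrict a family of perturbations to the smaller polyfold, cut it off away from the zero set, and compare solutions by the inverse function theorem.
This yields regular perturbations on both polyfolds with isomorphic solution spaces.
The argument needs neither invariance of domain nor a perturbation theory for Fredholm multisections, and it constructs no cobordism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Regularization and invariants}

The polyfold theory of Hofer, Wysocki, and Zehnder presents a compactified moduli space as the zero set $\cS(\delbar)$ of a Fredholm section over a polyfold $\cZ$.
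A multivalued perturbation $\Lambda$ is ``regular'' if it is transversal and if its size and support are small in a sense which guarantees compactness.
Its solution space $\cS(\delbar,\Lambda)$ is a compact weighted branched orbifold, over which forms can be integrated.

\begin{theorem}[Polyfold invariants, {\cite[Cors.~15.1, 15.2]{HWZbook}}]
\label{thm:invariants}
Let $\delbar$ be a proper oriented $\ssc$-Fredholm section over $\cZ$, let $f:\cZ\to\cO$ be a $\ssc$-smooth map to an orbifold, and let $\omega\in H^*_{\mathrm{dR}}(\cO)$.
Then $\int_{\cS(\delbar,\Lambda)}f^*\omega$ has the same value for all regular perturbations $\Lambda$.
\end{theorem}

\subsection{Naturality of the invariants}

Theorem~\ref{thm:invariants} keeps the polyfold fixed.
In practice the polyfold depends on choices, such as the exponential weights at the nodes of a stable curve.
Comparing two choices leads to an inclusion $\iota:\cZ_1\hookrightarrow\cZ_2$ which intertwines two Fredholm sections with the same zero set.
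The main theorem of Schmaltz \cite{S} treats this situation.

\begin{theorem}[Naturality, {\cite[Thms.~1.3, 3.16]{S}}]
\label{thm:naturality}
In the framework of \S~\ref{subsec:framework}, assume that an intermediary subbundle exists. Then
\[
\int_{\cS(\delbar_1,\Gamma_1)}f_1^*\omega=\int_{\cS(\delbar_2,\Gamma_2)}f_2^*\omega
\]
for every $\omega\in H^*_{\mathrm{dR}}(\cO)$ and all regular perturbations $\Gamma_i$ of $\delbar_i$.
\end{theorem}

The framework is that of \cite{S}, with one convention made explicit: the two integrals must weight isotropy in the same way.
This is used tacitly in \cite{S}, and the statement is false without it (Remark~\ref{rmk:normalization}).

The difficulty is that $\iota$ need not be a topological embedding.
A perturbation with small support in $\cZ_2$ may therefore restrict to one with large support in $\cZ_1$, which is not regular.
The proof in \cite{S} works with this restriction as it stands.
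It shows that the solution space is compact by extending Brouwer's invariance of domain to branched suborbifolds \cite[\S~3.1]{S}.
It then extends the transversality, compactness, and cobordism theory to ``Fredholm multisections'' \cite[\S~3.2]{S}, in order to join the restriction to a regular perturbation.

We avoid both extensions.
Take a family of perturbations which is linear in a parameter $t\in\R^m$, and multiply its restriction by a cutoff function on $\cZ_1$ equal to $1$ near the zero set.
For small $t$ the usual compactness theory now applies on both sides, and it pushes the solutions toward the zero set in each of the two topologies.
There the cutoff has no effect, and the inverse function theorem at $t=0$ matches the solutions.
This proves more than an equality of integrals.

\begin{theorem}
\label{thm:isomorphism-intro}
Under the hypotheses of Theorem~\ref{thm:naturality} there are regular perturbations $\Gamma_i$ of $\delbar_i$ for which $\iota$ restricts to an isomorphism $\cS(\delbar_1,\Gamma_1)\to\cS(\delbar_2,\Gamma_2)$ of oriented weighted branched orbifolds.
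\end{theorem}

The precise statement is Theorem~\ref{thm:isomorphism}. Its hypotheses are weaker and involve no subbundle.

\subsection{Earlier work}

Theorem~\ref{thm:naturality} is applied to Gromov--Witten invariants in \cite{S,Saxioms,Spseudo}.
The idea of building a perturbation from sections which restrict to $\cZ_1$ is due to Schmaltz.
Our Step~1 is essentially the first step of the proof in \cite{S}, which rests on the general position argument of \cite[Thm.~15.4]{HWZbook}.
No result of \cite{S} is used below.

The classical model is the functoriality of the Euler class under embeddings which identify zero sets, kernels, and cokernels.
See Cieliebak, Mundet i Riera, and Salamon \cite{CMS} for equivariant problems on Hilbert manifolds, and Lu and Tian \cite[Prop.~2.57]{LT} for Banach orbibundles.
The convergence of perturbed solutions to the zero set is also standard; compare \cite[Thm.~1.5]{LT} and the construction of the polyfold fundamental class by McDuff and Wehrheim \cite{MW}.
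Our contribution is the observation that, after a cutoff on $\cZ_1$, these elementary tools suffice even though $\iota$ is not an embedding.

\subsection{Organization of the paper}

In \S~\ref{sec:background} we state the foundational results that we use, each of which concerns a single polyfold.
In \S~\ref{subsec:cutoff} we prove the cutoff lemma, and in \S~\ref{subsec:framework} we recall the hypotheses.
Theorem~\ref{thm:isomorphism-intro} is proved in \S~\ref{subsec:comparison} and Theorem~\ref{thm:naturality} in \S~\ref{subsec:equality}.

\section{Background on abstract perturbations}
\label{sec:background}

As in \cite{S}, polyfolds have no boundary, and they admit the $\ssc$-smooth partitions of unity which the branched integral requires.

\subsection{Ep-groupoids and multisections}

We represent a polyfold by an ep-groupoid $Z$ with metrizable orbit space $\cZ$, and we fix a strong bundle $W\to Z$.
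The quotient map $z\mapsto[z]$ is open, and $\abs{U}$ denotes the image of $U\subset Z$.
Functions on $\cZ$ are regarded as invariant functions on $Z$.
If $\cK\subset\cA\subset\cZ$ with $\cK$ compact and $\cA$ open, a partition of unity provides a \textbf{cutoff}: a $\ssc$-smooth $\beta:\cZ\to[0,1]$ with $\beta=1$ near $\cK$ and $\supp\beta\subset\cA$.

We use two local properties of ep-groupoids \cite[\S~7.1]{HWZbook}.
\begin{itemize}
\item Given a morphism $\phi:u\to z$ and an object $z'$ near $z$, there is exactly one morphism $\phi(z'):u(z')\to z'$ near $\phi$. We call this $\ssc$-smooth family the \textbf{extension} of $\phi$. It transports a $\ssc^+$-section $s$ near $u$ to the $\ssc^+$-section $(\phi_*s)(z')=\phi(z')\cdot s(u(z'))$ near $z$.
\item Each object $z$ has arbitrarily small open neighborhoods $U$ on which the finite isotropy group $G(z)$ acts, through the extensions of its elements, so that the full subgroupoid on $U$ is the action groupoid. We call $U$ a \textbf{uniformizer} at $z$.
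\end{itemize}

A \textbf{$\ssc^+$-multisection} is a functor $\Lambda:W\to\Q\cap[0,\infty)$ which near each object has the form
\[
\Lambda(w)=\sum_{\{j\,\mid\,s_j(z)=w\}}\sigma_j,\qquad w\in W_z.
\]
Here the \textbf{local sections} $s_j$ are finitely many $\ssc^+$-sections, and the \textbf{weights} $\sigma_j$ are positive rationals with sum $1$.

\subsection{Transversality, orientations, and compactness}

Let $\delbar:Z\to W$ be a proper oriented $\ssc$-Fredholm section functor.
A \textbf{zero} is an object $x$ with $\delbar(x)=0$. Properness means that the set $\cS(\delbar)\subset\cZ$ of classes of zeros is compact.

\begin{theorem}[Implicit function theorem, {\cite[Thms.~3.18, 3.19]{HWZI}, \cite[Ch.~3]{HWZbook}}]
\label{thm:ift}
Let $x$ be a zero, and let $s(z,t)=\sum_{a=1}^m t_as_a(z)$ with $\ssc^+$-sections $s_a$ defined near $x$. Suppose that
\begin{equation}\label{eq:span}
\im D\delbar(x)+s(x,\R^m)=W_x.
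\end{equation}
Then near $(x,0)$ the set $M=\{(z,t)\mid\delbar(z)=s(z,t)\}$ is a finite-dimensional manifold, with smooth structure induced from $Z\times\R^m$.
At each $(z,t)\in M$ near $(x,0)$ the linearization of $\delbar-s$ is surjective and has kernel $T_{(z,t)}M$.
\end{theorem}

In particular, \eqref{eq:span} persists at the zeros near $x$.
Writing $L=D(\delbar-s(\cdot,t))(z)$, we obtain an exact sequence
\begin{equation}\label{eq:exact}
0\longrightarrow\ker L\longrightarrow T_{(z,t)}M\longrightarrow\R^m\xrightarrow{\ s(z,\cdot)\ }\coker L\longrightarrow0.
\end{equation}
Thus $L$ is surjective exactly at the regular points of the projection $M\to\R^m$.

The orientation of $\delbar$ orients the determinant line of $L$, and hence $T_{(z,t)}M$ by \eqref{eq:exact}.
These orientations vary continuously, because the propagation of orientations along paths is defined by transport in such bundles of stabilized kernels \cite[Ch.~6]{HWZbook}.
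So $M$ is oriented near $(x,0)$.
By \eqref{eq:exact} again, the orientation which $\delbar$ gives to a regular fiber of $M\to\R^m$ is determined by those of $M$ and $\R^m$.

The \textbf{solution space} of a $\ssc^+$-multisection $\Lambda$ is $\cS(\delbar,\Lambda)=\{[z]\mid\Lambda(\delbar(z))>0\}$.
Its local \textbf{branches} are the sets $\{\delbar=s_j\}$, with weights $\sigma_j$.
One calls $\Lambda$ \textbf{transversal} if each $D(\delbar-s_j)$ is surjective along the corresponding branch.
This can be tested at any representative of a solution, with any choice of local sections \cite[\S~15.2]{HWZbook}.

An \textbf{auxiliary norm} $N$ is, in particular, a continuous invariant fiberwise norm on the bundle $W[1]$ in which $\ssc^+$-sections take their values \cite[Def.~12.2]{HWZbook}.
For an open neighborhood $\cU$ of $\cS(\delbar)$, the pair $(N,\cU)$ \textbf{controls compactness} if
\begin{equation}\label{eq:control}
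\{[z]\in\cU\mid\delbar(z)\in W[1],\ N(\delbar(z))\le1\}
\end{equation}
has compact closure in $\cZ$.
A multisection is \textbf{admissible} for this pair if its local sections satisfy $N(s_j)\le1$ and vanish outside a closed subset of $\cZ$ contained in $\cU$.
It is a \textbf{regular perturbation} if it is transversal and admissible for some pair which controls compactness.

\begin{theorem}[{\cite[Thms.~4.5, 4.13, Lem.~4.16]{HWZ3}}]
\label{thm:regular}
Pairs which control compactness exist.
For a regular perturbation $\Lambda$, the branches above make $\cS(\delbar,\Lambda)$ a compact oriented weighted branched suborbifold.
\end{theorem}

\subsection{The branched integral}

Let $n(z)$ be the order of the effective isotropy group, that is, of $G(z)$ modulo the elements which act trivially near $z$.

\begin{theorem}[{\cite[\S~1.2]{HWZint}, \cite[Thm.~9.2]{HWZbook}}]
\label{thm:measure}
Let $\cS$ be the solution space of a regular perturbation, and let $\tau$ be a $\ssc$-differential form of degree $\dim\cS$.
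There is a finite signed Borel measure $\mu_\tau$ on $\cS$ with the following property.
Let $U$ be a uniformizer at a solution $z$, carrying oriented branches with weights $\sigma_j$, and let $K$ be a Borel set contained in a compact subset of $\cS\cap\abs{U}$. Then
\begin{equation}\label{eq:measure}
\mu_\tau(K)=\frac{1}{n(z)}\sum_j\sigma_j\int_{K_j}\tau,
\end{equation}
where $K_j$ is the preimage of $K$ in the $j$th branch in $U$.
\end{theorem}

The \textbf{branched integral} is $\int_\cS\tau=\mu_\tau(\cS)$. It is zero for forms of other degrees.

\section{Proof of naturality}

\subsection{Cutting off linear families}
\label{subsec:cutoff}

\begin{definition}
A \textbf{linear family} over an open set $\cA\subset\cZ$ is a family $(\Lambda^t)_{t\in\R^m}$ of $\ssc^+$-multisections over $\cA$ which, near each object over $\cA$, has local sections $s_j(z,t)=\sum_a t_as_{j,a}(z)$, with $\ssc^+$-sections $s_{j,a}$ and weights independent of $t$.
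\end{definition}

Three standard operations produce linear families.
\begin{itemize}
\item \emph{Symmetrization.} Let $s(z,t)=\sum_a t_as_a(z)$ be defined on a uniformizer $U$ at $y$.
Each object $z$ over $\abs{U}$ receives exactly $\#G(y)$ morphisms $\phi$ from objects of $U$.
Their extensions remain distinct, so they account for all such morphisms to nearby objects.
Hence the sections $\phi_*s$, with equal weights, define a linear family over $\abs{U}$.
\item \emph{Multiplication by a cutoff.} If $\supp\beta\subset\cA$, the local sections $\beta s_j$ over $\cA$, together with the zero section outside $\supp\beta$, define a linear family $\beta\Lambda$ over all of $\cZ$.
\item \emph{Sum.} Two linear families over $\cZ$ have a sum with independent parameters. Its local sections are $s_j(z,t)+r_k(z,t')$, and the weights multiply.
\end{itemize}

\begin{lemma}[Cutoff lemma]
\label{lem:cutoff}
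Let $(N,\cU)$ control compactness, and let $\Lambda$ be a linear family over a neighborhood $\cA$ of $\cS(\delbar)$.
There is a cutoff $\beta$ for $\cS(\delbar)\subset\cA$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\beta\Lambda^t$ is admissible for $(N,\cU)$ when $t$ is small;
\item any given neighborhood of $\cS(\delbar)$ contains $\cS(\delbar,\beta\Lambda^t)$ when $t$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $N(s_{j,a})$ are continuous and $\cS(\delbar)$ is compact.
After shrinking $\cA$ we may therefore assume that $\cA\subset\cU$ and that $N(s_j(z,t))\le C\abs{t}$ over $\cA$, with a single constant $C$.
Let $\beta$ be any cutoff for $\cS(\delbar)\subset\cA$. Then (i) holds for $C\abs{t}\le1$.

For such $t$ all solutions lie in the set \eqref{eq:control}, since a solution outside $\supp\beta$ is a zero of $\delbar$.
Suppose that $t_k\to0$ and $[z_k]\in\cS(\delbar,\beta\Lambda^{t_k})$.
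After passing to a subsequence and choosing representatives, we have $z_k\to z$ and $\delbar(z_k)=r(z_k,t_k)$ for one local section $r$ of $\beta\Lambda$ near $z$.
In the limit, $\delbar(z)=r(z,0)=0$.
So every such sequence accumulates on $\cS(\delbar)$, which proves (ii).
\end{proof}

\subsection{The framework and intermediary subbundles}
\label{subsec:framework}

We recall the hypotheses of \cite[\S~3.3]{S}.
\begin{enumerate}[label=(F\arabic*)]
\item For $i=1,2$, $\delbar_i$ is a proper oriented $\ssc$-Fredholm section of a strong bundle $W_i\to Z_i$. The two indices are equal.
\item There are fully faithful $\ssc$-smooth functors $Z_1\to Z_2$ and $W_1\to W_2$, both injective on objects and both written $\iota$. The second covers the first and is linear on fibers. Moreover, $\iota\circ\delbar_1=\delbar_2\circ\iota$ and $\cS(\delbar_2)\subset\iota(\cZ_1)$.
\end{enumerate}
Say that a $\ssc^+$-section $s'$ over an open set $U\subset Z_2$ \textbf{restricts} on an open set $V\subset\iota^{-1}(U)$ if $s'\circ\iota=\iota\circ s$ for a $\ssc^+$-section $s$ of $W_1$ over $V$.
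A linear combination $\sum_a t_as'_a$ is said to restrict if each $s'_a$ does.
\begin{enumerate}[label=(F\arabic*),start=3]
\item Suppose that $s'$ restricts to $s$ on $\iota^{-1}(U)$ and that $s(x)=\delbar_1(x)$ at a smooth object $x$. Then the maps which $\iota$ induces between the kernels and between the cokernels of $D(\delbar_1-s)(x)$ and $D(\delbar_2-s')(\iota x)$ give an orientation preserving isomorphism of determinant lines.
\item There are $\ssc$-smooth maps $f_i:\cZ_i\to\cO$ to a finite-dimensional orbifold, with $f_1=f_2\circ\iota$.
\end{enumerate}
By (F2), $\iota$ identifies $G(x)$ with $G(\iota x)$. When integrals are compared, this identification is understood to respect their normalization:
\begin{equation}\label{eq:normalization}
n(x)=n(\iota x).
\end{equation}

\begin{definition}[{\cite[Def.~3.15]{S}}]
An \textbf{intermediary subbundle} is a morphism invariant subset $R\subset W_2$ with the following properties.
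\begin{enumerate}[label=(R\arabic*)]
\item It meets every fiber in a linear subspace.
\item Every object $y$ with $\delbar_2(y)\in R$ lies in $\iota(Z_1)$.
\item Let $x$ be a zero of $\delbar_1$, and let $V,U$ be invariant neighborhoods of $y=\iota x$ with $\overline V\subset U$. There are finitely many $\ssc^+$-sections $s'_a$ over $U$, restricting to sections $s_a$ on $\iota^{-1}(U)$, such that the $s_a(x)$ span a complement of $\im D\delbar_1(x)$ and the $s'_a(y)$ span a complement of $\im D\delbar_2(y)$.
\item The $s'_a$ take values in $R$ and vanish outside $V$. For a given pair $(N_2,\cU_2)$ controlling compactness, they can be chosen with $N_2(s'_a)\le1$ and with support over $\cU_2$.
\end{enumerate}
\end{definition}

We need only three consequences.

\begin{lemma}
\label{lem:ABC}
If \textup{(F1)--(F3)} hold and an intermediary subbundle exists, then:
\begin{enumerate}[label=\textup{(\Alph*)}]
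\item Every zero of $\delbar_2$ is the image of a zero of $\delbar_1$.
\item At each zero $x$, $\iota$ maps the kernel and cokernel of $D\delbar_1(x)$ isomorphically onto those of $D\delbar_2(\iota x)$, preserving the orientation of the determinant line.
\item At each zero $y$ of $\delbar_2$, the cokernel of $D\delbar_2(y)$ is spanned by the values of finitely many $\ssc^+$-sections which are defined on a neighborhood $U$ of $y$ and restrict on $\iota^{-1}(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $R$ contains the zero section and $\iota$ is injective on fibers, (R2) gives (A). Property (C) is part of (R3).
For (B), note that $\iota$ maps the first complement in (R3) bijectively onto the second, so the map of cokernels is an isomorphism.
The indices agree, so the kernels have the same dimension.
By (F3) with $s=s'=0$, the map of kernels has nonzero top exterior power, hence is an isomorphism, and the orientations correspond.
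\end{proof}

\subsection{Comparison of the perturbed solution spaces}
\label{subsec:comparison}

Here is the precise form of Theorem~\ref{thm:isomorphism-intro}. It does not assume \eqref{eq:normalization}.

\begin{theorem}
\label{thm:isomorphism}
Assume \textup{(F1)}, \textup{(F2)}, and \textup{(A)--(C)}, and let $(N_i,\cU_i)$ control the compactness of $\delbar_i$.
There are regular perturbations $\Gamma_i$, admissible for these pairs, such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\iota$ restricts to a homeomorphism $\cS(\delbar_1,\Gamma_1)\to\cS(\delbar_2,\Gamma_2)$.
\item Each point of $\cS(\delbar_1,\Gamma_1)$ lies in $\abs{O}$ for some open sets $O\subset Z_1$ and $O'\subset Z_2$ with $\iota(O)\subset O'$, on which $\Gamma_1$ and $\Gamma_2$ have local sections with the same indices and weights. For each $j$, $\iota$ is an orientation preserving diffeomorphism from the $j$th branch in $O$ onto the $j$th branch in $O'$.
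\end{enumerate}
\end{theorem}

\begin{proof}
There are four steps.

\step{1}{We construct a linear family $\Lambda$ over $\cZ_2$ whose local sections at each zero $y=\iota x$ satisfy \eqref{eq:span} and restrict near $x$.}

Given a zero $y_0$, take $s'(z,t)=\sum_a t_as'_a(z)$ on a neighborhood $U$ as in (C), and let $s$ be its restriction.
By Theorem~\ref{thm:ift} we may shrink $U$ to a uniformizer such that $s'$ satisfies \eqref{eq:span} at every zero in $U$.
Symmetrize $s'$ and multiply by a cutoff $\chi$ for $\{[y_0]\}\subset\abs{U}$.
Finitely many of the sets $\{\chi>0\}$ cover $\cS(\delbar_2)$. Let $\Lambda$ be the sum of the corresponding families, with parameter space $\R^m$.

Near a zero $y=\iota x$, each local section of $\Lambda$ is a sum of terms $\chi\,\phi_*s'$ with independent parameters.
There is one term for each chosen $U$ with $[y]\in\abs{U}$, and $\phi:u\to y$ starts at a zero $u\in U$.
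Some term has $\chi(y)>0$. That term satisfies \eqref{eq:span} at $y$, since $\delbar_2$ is a functor, and hence so does the sum.

In each term, (A) and fullness give $u=\iota v$ and $\phi=\iota\psi$ for a morphism $\psi:v\to x$.
By continuity and uniqueness of extensions, $\iota$ carries the extension of $\psi$ into that of $\phi$.
Therefore $\chi\,\phi_*s'$ restricts near $x$, to $(\chi\circ\iota)\,\psi_*s$.

\step{2}{We restrict the family and cut it off.}

The functors $\Lambda^t\circ\iota$ on $W_1$ form a linear family over a neighborhood of $\cS(\delbar_1)$.
Indeed, $\iota$ is injective on fibers, so the restrictions found in Step~1 are local sections for them near each zero.
Apply Lemma~\ref{lem:cutoff} to this family and to $\Lambda$.
We obtain linear families $\Lambda_1$ over $\cZ_1$ and $\Lambda_2$ over $\cZ_2$, each with properties (i) and (ii).

Nothing has changed near the zeros.
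So for each zero $x$ of $\delbar_1$, the families $\Lambda_1$ and $\Lambda_2$ have local sections $s_j$ and $s'_j$, with equal weights, on open sets $V\ni x$ and $V'\supset\iota(V)$, such that
\begin{equation}\label{eq:compatible}
\iota(s_j(z,t))=s'_j(\iota z,t)\qquad\text{for }z\in V,\ t\in\R^m,
\end{equation}
and each $s'_j$ satisfies \eqref{eq:span} at $\iota x$.

\step{3}{We match the solutions near each zero.}

Fix a zero $x$, put $y=\iota x$, and set
\begin{align*}
M_j&=\{(z,t)\in V\times\R^m\mid\delbar_1(z)=s_j(z,t)\},\\
M'_j&=\{(z,t)\in V'\times\R^m\mid\delbar_2(z)=s'_j(z,t)\}.
\end{align*}
By (B) and \eqref{eq:compatible}, $s_j$ satisfies \eqref{eq:span} at $x$.
Thus $M_j$ and $M'_j$ are oriented manifolds near $(x,0)$ and $(y,0)$.
The map $\iota\times\id$ sends $M_j$ into $M'_j$, and its derivative gives a map of the exact sequences \eqref{eq:exact}:
\[
\begin{tikzcd}[column sep=small]
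0\arrow[r]&\ker D\delbar_1(x)\arrow[r]\arrow[d,"\cong"]&T_{(x,0)}M_j\arrow[r]\arrow[d]&\R^m\arrow[r]\arrow[d,equal]&\coker D\delbar_1(x)\arrow[r]\arrow[d,"\cong"]&0\\
0\arrow[r]&\ker D\delbar_2(y)\arrow[r]&T_{(y,0)}M'_j\arrow[r]&\R^m\arrow[r]&\coker D\delbar_2(y)\arrow[r]&0.
\end{tikzcd}
\]
By (B) and the five lemma, this derivative is an orientation preserving isomorphism.
By the inverse function theorem, $\iota\times\id$ is an orientation preserving diffeomorphism from a small coordinate ball $A_j\subset M_j$ about $(x,0)$ onto an open neighborhood $A'_j\subset M'_j$ of $(y,0)$.

Choose an open neighborhood $O'\subset V'$ of $y$ and a ball $B\subset\R^m$ about $0$ with $M'_j\cap(O'\times B)\subset A'_j$ for all $j$, and put $O=V\cap\iota^{-1}(O')$.
Since $\iota$ is injective, only points of $A_j$ are mapped into $A'_j$. Hence, for every $j$,
\begin{equation}\label{eq:diffeo}
\iota\times\id:\ M_j\cap(O\times B)\longrightarrow M'_j\cap(O'\times B)
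\end{equation}
is an orientation preserving diffeomorphism commuting with the projections to $B$.

\step{4}{We choose a small generic parameter.}

Finitely many of the sets $\abs{O}$ cover $\cS(\delbar_1)$. By (A), the corresponding sets $\abs{O'}$ cover $\cS(\delbar_2)$.
Every sufficiently small $t$ lies in all the corresponding balls $B$.
By (i) and (ii), it also makes both $\Lambda_i^t$ admissible and satisfies
\begin{equation}\label{eq:cover}
\cS(\delbar_1,\Lambda_1^t)\subset\bigcup\abs{O},\qquad\cS(\delbar_2,\Lambda_2^t)\subset\bigcup\abs{O'}.
\end{equation}
By Sard's theorem we can choose such a $t$ to be a regular value of the projections of the finitely many manifolds in \eqref{eq:diffeo}. Put $\Gamma_i=\Lambda_i^t$.

Both $\Gamma_i$ are transversal by \eqref{eq:exact} and \eqref{eq:cover}, so they are regular.
Their branches in $O$ and $O'$ are the fibers over $t$ of the two sides of \eqref{eq:diffeo}, which proves (2).
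Together with \eqref{eq:cover}, this shows that $\iota$ maps $\cS(\delbar_1,\Gamma_1)$ onto $\cS(\delbar_2,\Gamma_2)$.
A full functor is injective on orbit spaces.
So this map is a continuous bijection of Hausdorff spaces which are compact by Theorem~\ref{thm:regular}, and (1) follows.
\end{proof}

\subsection{Equality of the invariants}
\label{subsec:equality}

\begin{proof}[Proof of Theorem~\ref{thm:naturality}]
By Theorem~\ref{thm:invariants} it suffices to treat one regular perturbation on each side.
Lemma~\ref{lem:ABC} allows us to take those of Theorem~\ref{thm:isomorphism}.
Represent $\omega$ by a closed form and put $\tau=f_2^*\omega$, so that $\iota^*\tau=f_1^*\omega$.

Let $z\in O$ be a solution.
Choose uniformizers $U'\subset O'$ at $\iota z$ and $U\subset O$ at $z$, with $U$ so small that $\iota$ maps it equivariantly into $U'$.
Since $G(z)\cong G(\iota z)$, the set $\iota(U)$ is invariant in $U'$.
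Hence, for $K$ as in Theorem~\ref{thm:measure}, $\iota$ maps the preimage of $K$ in $U$ onto the preimage of $\iota(K)$ in $U'$.
By Theorem~\ref{thm:isomorphism}(2) and \eqref{eq:normalization}, the formulas \eqref{eq:measure} for $\mu_{\iota^*\tau}(K)$ and $\mu_\tau(\iota(K))$ agree term by term.
The compact space $\cS(\delbar_1,\Gamma_1)$ is a finite disjoint union of such sets $K$, and their images partition $\cS(\delbar_2,\Gamma_2)$.
Summing over them gives the theorem.
\end{proof}

\begin{remark}[The normalization]
\label{rmk:normalization}
If branched integrals are normalized by full isotropy groups, then \eqref{eq:normalization} follows from (F2).
With effective isotropy groups it is automatic when $Z_1$ is effective, because an element acting trivially near $\iota x$ acts trivially near $x$.
In general the proof shows that near $[z]$ the two measures differ exactly by the factor $n(\iota z)/n(z)$.
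Condition \eqref{eq:normalization} is not listed in \cite{S}, but the change of variables in Step~3 of the proof there relies on it.
The following example shows that no proof can omit it.

Let $E$ be an infinite-dimensional separable $\ssc$-Hilbert space, and let $\ell_1,\ell_2,\ldots\subset E_\infty$ be distinct lines through $0$ whose union is dense in $E$.
Take $Z_2=E$ and $W_2=E\times E$.
Let $Z_1$ be the topological disjoint union of $\{0\}$ and the sets $\ell_k\setminus\{0\}$, and let $W_1$ have fiber $\R v$ over $v$.
Let $\Z/2$ act everywhere by $-1$, and set $\delbar_i(v)=v$, with the canonical orientations.
If a $\ssc^+$-section $s'$ over $U$ restricts on $\iota^{-1}(U)$, then by density $s'(v)\in\R v$ for all nonzero $v\in U$.
As $s'(v)\in E_1$, it vanishes on the dense set $U\setminus E_1$, and so $s'=0$.
Thus (F3) concerns only the origin, where it holds, and the zero section is an intermediary subbundle.
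Both sections are transversal with a single zero, but the integral of the constant function $1$ is $1$ for $Z_1$ and $1/2$ for $Z_2$.
\end{remark}

\end{document}
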